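\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\bS}{\mathbf S}
\newcommand{\ve}{\varepsilon}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dlog}{d\!\log}
\DeclareMathOperator*{\Res}{Res}

\title{The rational part of $\phi^4$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perturbative results in $\phi^4$ theory take the form of a rational number plus transcendental terms. We define the rational part by means of the Hodge filtration, and prove that it vanishes for every logarithmic graph which is not an iteration of one-loop graphs. In particular, the Feynman form of every primitive graph with at least two loops lies in $F^1$ of the graph motive. We then sum the remaining graphs. The outcome is an explicit pair of equations which gives the rational parts of the Wilson--Fisher exponents $\eta$ and $\nu$ of the $O(n)$ model to all orders in the $\ve$-expansion.
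\end{abstract}

\maketitle

\section{Introduction}

Consider a connected graph $G$ having $N_G$ edges and $h_G$ loops, with graph polynomial $\Psi_G=\sum_T\prod_{e\notin T}\alpha_e$, the sum being over spanning trees. Call $G$ \emph{logarithmic} if $N_G=2h_G$ and $N_\gamma\geq 2h_\gamma$ for all subgraphs $\gamma$. A subgraph with $N_\gamma=2h_\gamma>0$ is \emph{divergent}, and a logarithmic graph is \emph{primitive} if it has no divergent subgraph but itself. In that case the integral
$$I_G=\int_\sigma\omega_G\ ,\qquad \omega_G=\frac{\Omega}{\Psi_G^2}\ ,$$
converges, where $\Omega$ is the projective volume form and $\sigma$ the positive simplex. Bloch, Esnault and Kreimer \cite{BEK} realised it as a period of the graph motive $H$. Brown and Doryn \cite{BD} studied $\omega_G$ at the top of the Hodge filtration, and found that it need not be of Tate type. One therefore cannot expect to describe the numbers of $\phi^4$ theory by multiple zeta values.

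This paper concerns the bottom of the Hodge filtration, where an answer can be given for all graphs, and even for their sum. It is the part of a result which is written first, as in the critical exponent of the Ising model in dimension $4-\epsilon$,
$$\eta=\frac{\epsilon^2}{54}+\frac{109\,\epsilon^3}{5832}+\Big(\frac{7217}{629856}-\frac{4\zeta(3)}{243}\Big)\epsilon^4+\cdots\ .$$
Since the transcendental terms are unknown in general, we need a definition of the rational term which does not refer to them. Let $\cN\subset\CC$ be the set of periods $\langle\sigma,\omega\rangle$, where $M$ is a Nori motive over $\QQ$ with $M_{dR}=F^0M_{dR}$, and
$$\sigma\in M_B^\vee\ ,\qquad\omega\in F^1M_{dR}\ .$$
It is a $\QQ$-vector space, closed under products, and contains all multiple zeta values of positive weight. For $r\in\QQ$ we write $x\equiv r$, and say that $x$ has \emph{rational part} $r$, if $x-r\in\cN$. All congruences in this paper are unconditional. That a number has only one rational part is the statement $1\notin\cN$. This follows from the period conjecture \cite{HM}, but is not known even for multiple zeta values.

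\subsection{Vanishing of rational parts}
For a $2$-connected logarithmic graph, set
$$P_G(a)=\int_\sigma\prod_e\alpha_e^{a_e-1}\,\frac{\Omega}{\Psi_G^{d/2}}\ ,\qquad\hbox{where}\quad h_G\,\frac d2=\sum_ea_e\ .$$
This extends to a meromorphic function of the $a_e$. Call $G$ \emph{parquet} if there are divergent subgraphs $\gamma_1\subset\cdots\subset\gamma_{h_G}=G$ with $h_{\gamma_i}=i$.

\begin{theorem}\label{thmvanish}
The expansion of $P_G$ at $a=(1,\ldots,1)$ is congruent to a rational function of $a$. This function is zero unless $G$ is parquet.
\end{theorem}

\begin{corollary}\label{corprim}
Let $G$ be primitive, with $h_G\geq2$. Then $[\omega_G]\in F^1H_{dR}$. In particular the motivic period of $G$ is transcendental over $\QQ$.
\end{corollary}

No reducibility is assumed, and $G$ may have weight drop. The corollary is special to four dimensions, since primitive graphs in six dimensions do have rational terms \cite{BS}. For parquet graphs in $\phi^4$ theory, the rational function is computed in proposition \ref{propchain}.

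\subsection{Critical exponents to all orders}
Consider the $O(n)$ model, $n\geq1$, in dimension $d=4-2\ve$. Put $\lambda=1-\ve$, let $\delta$ be a further variable, and write
$$c=\lambda-\delta\ ,\qquad q(z)=z(z+c)\ ,\qquad \mathcal H(z,w)=\frac{(z-w)^2(z+w+c)}{2(z+w-\delta)}\ .$$
Define
\begin{equation}\label{Theta}
\Theta_k=\Res_{w=0}\Res_{z=0}\ \mathcal H(z,w)\,\frac{dq(z)\,dq(w)}{q(z)^kq(w)^k}\ ,
\end{equation}
$$\Theta(\kappa)=\sum_{k\geq2}\Theta_k\kappa^{k-1}=\frac{\kappa}{c\delta}+\frac{\kappa^2}{c^3\delta^3}+\frac{2(c-\delta)\kappa^3}{c^6\delta^5}+\cdots\ .$$
The substitution $\kappa=Q(\mu):=q(\mu)q(\delta-\mu)$ removes the poles in $\delta$. It turns $u=\Theta(\kappa)$ into a convergent power series $u=\mu(1+\cdots)$ in $\mu,\delta,\ve$ (corollary \ref{corY}). Let $\mu(u)$ be its inverse, and set
$$\kappa(u)=Q(\mu(u))=c\delta u-u^2+2c^{-2}u^3+\cdots\ ,$$
\begin{equation}\label{Kdef}
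K(u)=\frac2n\Big(\kappa\big(\tfrac{n+2}2u\big)+(n-1)\kappa(u)\Big)-2c\delta u\ .
\end{equation}

\begin{theorem}\label{thmmain}
Put $\delta=2\theta-\ve$. The equations
\begin{equation}\label{maineq}
K(u)=0\ ,\qquad (n+2)\int_0^u\frac{\partial K}{\partial\delta}(u')\,du'=\lambda\,\theta(1-\theta)(\lambda-\theta)(\lambda+1-\theta)\ ,
\end{equation}
where the derivative is taken at fixed $\lambda$, have a unique solution $u,\theta\in\ve\QQ[[\ve]]$ with $u\neq0$. To all orders in $\ve$, the Wilson--Fisher exponents satisfy
$$\eta\equiv2\theta\ ,\qquad \nu^{-1}\equiv2-2\theta+2\mu\big(\tfrac{n+2}2u\big)\ .$$
Both series on the right have positive radius of convergence.
\end{theorem}

The full $\ve$-expansions are expected to diverge factorially. They have been computed graph by graph to six loops in \cite{KP} and to seven loops (eight for the field anomalous dimension) in \cite{Sch}. For $n=1$ and $\epsilon=2\ve$, the solution of (\ref{maineq}) begins
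\begin{align*}
\eta&\equiv\frac{\epsilon^2}{54}+\frac{109\,\epsilon^3}{5832}+\frac{7217\,\epsilon^4}{629856}+\frac{321511\,\epsilon^5}{68024448}+\cdots\ ,\\
\nu^{-1}&\equiv2-\frac\epsilon3-\frac{19\,\epsilon^2}{162}-\frac{937\,\epsilon^3}{17496}-\frac{24857\,\epsilon^4}{1889568}+\cdots\ ,
\end{align*}
in agreement with the known coefficients.

The closest results valid to all orders in $\ve$ are the first few terms of the $1/n$ expansion \cite{VPH}. Theorem \ref{thmmain} is exact in $n$. The no-$\pi$ relations \cite{BC,VKKL} concern the even zeta values, and say nothing about the rational terms. That rational counterterms go with ladder-like topologies is an old theme of Kreimer's \cite{Kr}. Equations (\ref{maineq}) say that $(u,\theta)$ is a critical point of a single function. Their shape was suggested by the extremisation of the sphere free energy \cite{FT}, although the proof does not use it.

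The proof has three steps. In \S\ref{sectint} the rational part is identified with a twisted intersection number. This uses Brown's projection to weight zero \cite{Br}, in the spirit of \cite{BDu}. In \S\ref{sectparquet} we observe that although $\omega_G$ is far from logarithmic, its \emph{product} with the invariant form of the torus is a logarithmic section of the square of the canonical bundle. This reduces the intersection number to an integral over a polyhedral cone. In \S\ref{sectexp} the fixed point is reached by analytic continuation from a theory in which every graph is conformal. Two classical tools are used along the way, the parquet equations \cite{DM} and the orbit sums of \cite{BM}.

\section{Preliminaries}

We fix some conventions, prove a lemma about cuts, and recall the facts about Feynman integrals which we need.

\subsection{Congruences}
Let $\cR=\QQ+\cN$. It is a ring, and $\cR/\cN$ is $\QQ$ or, should the period conjecture fail, zero. For a meromorphic germ $F$ at $0\in\CC^r$ and $R\in\QQ(s_1,\ldots,s_r)$, write $F\equiv R$ if $b(F-R)$ has Taylor coefficients in $\cN$ for some non-zero $b\in\QQ[s]$. Apply to the coefficients the $\QQ$-linear maps $\CC\to\QQ$ which kill $\cN$. This shows that any $b$ clearing the poles will do, and that $R$ can be taken to have no more poles than $F$. So congruences can be multiplied, differentiated, and restricted to rational subspaces not contained in the polar locus.

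Euler's constant enters only through a factor $e^{-\gamma_E\ve}$ per loop, which is absorbed in the coupling as usual. Accordingly, we drop the factor $e^{-\gamma_Es}$ from each $\Gamma(k+s)$, $k\in\mathbb Z$, so that $\Gamma(1+s)\equiv1$.

\subsection{Skeletons and channels}
A \emph{skeleton} is a one-particle irreducible $\phi^4$ graph with two or four legs, without self-energy subgraphs. Its completion is obtained by joining the two legs to each other, or the four legs to a new vertex $\infty$. It is $4$-regular and $4$-edge-connected. Four-point skeletons are logarithmic.

In a $4$-regular, $4$-edge-connected graph $\Gamma$, call a set of vertices \emph{tight} if exactly four edges leave it. By submodularity, the union of two intersecting tight sets is tight unless it is everything. A \emph{channel} at a vertex $v$ is a splitting of its four edges into two pairs. It is \emph{critical} if the remaining vertices form two tight sets $A,B$, with one pair ending in $A$ and the other in $B$. Thus a four-point skeleton is two-particle reducible in a channel exactly when this channel is critical at $\infty$.

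To \emph{open} $v$ in a channel is to replace it by two vertices, one for each pair, joined by a double edge which we call a \emph{rung}. Let $\Gamma^\circ$ be obtained by opening every vertex in a non-critical channel. If $\Gamma$ has only two vertices, we require their channels to differ.

\begin{lemma}\label{lemchannel}
\begin{enumerate}
\item At most one channel at each vertex is critical.
\item Contracting a tight set does not change which channels at the other vertices are critical, provided that at least three vertices remain.
\item $\Gamma^\circ$ is $4$-edge-connected. A $4$-edge cut which separates the ends of a rung has a single vertex on one side.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A critical channel gives a $2$-edge cut of $\Gamma\backslash v$. Two of them would divide $\Gamma\backslash v$ into four parts, each receiving one edge from $v$. Each part needs at least three more edges, so at least six edges join the parts. But there are at most four.

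(2) A channel which is critical in the quotient is critical in $\Gamma$. Conversely, let $A,B$ be as above, and let $C\not\ni v$ be the contracted set. If $C$ lies in $A$ or in $B$ there is nothing to prove. Otherwise, as $C\neq A\cup B$, we may assume $B\not\subset C$. Then $A\cup C$ and $A\cup\{v\}\cup C$ are tight, so the channel stays critical.

(3) Suppose that a cut with at most four edges splits the rung of $v$ and no other. Let $A,B$ be the other vertices of $\Gamma$ on its two sides. If both are non-empty, then at least two edges join $A$ to $B$. These and the rung make up the whole cut, so the channel is critical, a contradiction. Hence one side is a single vertex. If a second rung is split, move one of its ends to the other side. This keeps the size of the cut, and leads to the same contradiction unless $\Gamma$ has two vertices opened in the same channel.
\end{proof}

\subsection{Feynman integrals}\label{sectfacts}
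Integrations are normalised by $\pi^{-d/2}$, and the Fourier transform so that $(p^2)^{-a}$ corresponds to $A(a)(x^2)^{a-d/2}$, where
$$A(a)=\frac{\Gamma(d/2-a)}{\Gamma(a)}\ ,\qquad A(s)\equiv s(\lambda-s)\ ,\qquad A(1+s)\equiv1\ .$$
Edges carry propagators $(p^2)^{-a_e}$ with $a_e=1+s_e$, and we put $\tau_\gamma=\sum_{e\in\gamma}s_e+h_\gamma\ve$. The following facts are standard \cite{Sp,Co,Pa}.

\begin{enumerate}
\item[(F1)] Let $G$ be a four-point skeleton. Choose a non-critical channel at $\infty$. Send a momentum $p$ through one of its pairs of legs, and zero through the other. The integral equals $J_G\,(p^2)^{-\tau_G}$. Let $G^\sharp$ be obtained by joining the first pair to a new vertex, by two edges whose exponents add up to $d/2-\tau_G$. If $G^\sharp$ is $2$-connected, then
$$J_G=\Gamma(d/2)\prod_{e\in G^\sharp}\Gamma(a_e)^{-1}\,P_{G^\sharp}(a)\ .$$
\item[(F2)] Near $s_e=\ve=0$, an infrared-finite integral of a skeleton is meromorphic, in momentum or in position space. It has at most simple poles, along $\tau_\gamma=0$, where $\gamma$ is a connected divergent subgraph which is free to shrink to a point. The residue is $X_\gamma$ times the integral of the quotient graph, and $X_\gamma$ depends only on $\gamma$ and its exponents. This is local in position space, and remains true if the integrand is multiplied by a bounded regular function of the positions.
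\item[(F3)] In the massless theory put $t=-\log p^2$, and write the full propagator as $Z(t)/p^2$. Let $g_R$ be the minimally subtracted coupling at the scale $p^2$. Then $d/dt$ acts on $\RR[[g_R,\ve]]$ as $\beta\,\partial/\partial g_R$, where $\beta=\ve g_R+O(g_R^2)$. Let $\Gamma_4$ and $\Gamma_{\phi^2}$ be the bare vertex functions with four legs, and with two legs and an insertion of $\phi^2$, at non-exceptional momenta of size $p$. Then
$$Z'/Z\ ,\qquad e^{\ve t}Z^2\Gamma_4\ ,\qquad \Gamma_{\phi^2}'/\Gamma_{\phi^2}$$
lie in the maximal ideal of $\RR[[g_R,\ve]]$. At the non-zero root $g_*$ of $\beta$, the first equals $-\eta/2$ and the last equals $(\eta+\nu^{-1})/2-1$.
\end{enumerate}

The rung of a vertex $v$ is a one-loop integral, proportional to $(p^2)^{-\tau_v}$, say. We always divide by the constant of proportionality. For $\tau_v=0$ we then recover the unopened vertex. By lemma \ref{lemchannel}(3), if all vertices of $G$ are opened, then no proper divergent subgraph of $G^\sharp$ contains the new vertex. So $G^\sharp$ is $2$-connected and $J_G$ is infrared-finite.

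\section{Rational parts as intersection numbers}\label{sectint}

Let $P$ be a smooth projective toric variety of dimension $m$ over $\QQ$, with torus $\TT$ and boundary $B$. Let $\sigma$ be the closure of the positive points, oriented by the invariant form $\varpi=\dlog t_1\wedge\cdots\wedge\dlog t_m$. Let $Y\subset P$ be a hypersurface disjoint from $\sigma$, and put $X=\TT\backslash Y$. Let $f_1,\ldots,f_r$ be units on $X$, positive on $\sigma\cap X$, which embed $X$ as a closed subvariety of $\mathbb G_m^r$. For $\omega\in\Omega^m(X)$ consider
$$I(s)=\int_\sigma f_1^{s_1}\cdots f_r^{s_r}\,\omega\ ,$$
which we assume to converge absolutely for $s$ in a non-empty open set.

Choose a resolution $\overline X\to P$, an isomorphism over $P\backslash Y$, such that $D=\overline X\backslash X$ is a simple normal crossing divisor. Write $D=B+Y'$, where $B$ now denotes the strict transform. For a component $D_i$, let $o_i$ be the order of a top form along $D_i$, plus one. Put $\ell_i(s)=\sum_js_j\,\mathrm{ord}_{D_i}f_j$. It is non-zero because the embedding is closed.

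\begin{proposition}\label{propint}
There is a rational function $R$ with $I\equiv R$ and the following properties.
\begin{enumerate}
\item Suppose that $o_i(\omega)+o_i(\varpi)\geq0$ for all $i$. Then
\begin{equation}\label{localsum}
R(s)=\sum_p\frac{\omega\cdot\varpi}{(\dlog z_1\wedge\cdots\wedge\dlog z_m)^2}(p)\ \prod_{D_i\ni p}\frac1{o_i(\omega)+\ell_i(s)}\ .
\end{equation}
The sum is over the points lying on $m$ components $z_1=0,\ldots,z_m=0$ which all satisfy $o_i(\omega)+o_i(\varpi)=0$.
\item If $\omega$ is regular on $P\backslash Y$ and $R=0$, then $[\omega]\in F^1H^m_{dR}(P\backslash Y,B\backslash Y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\nabla=d+\sum s_j\dlog f_j$. Let $R$ be the twisted intersection number of $\omega$ for $\nabla$ with $\varpi$ for the dual connection \cite{CM}. It will be normalised below by a constant depending only on $m$.

We first reduce to regular $\omega$. A component of $B$ has an equation $t=0$ in toric coordinates, and the vector field $t\partial_t$ is defined on all of $P$. Let $o$ and $\ell$ be the data of $\omega$ along this component. Subtracting the Lie derivative of $f^s\omega$ from $(o+\ell)f^s\omega$ raises the order along $t=0$, and does not lower it along the rest of $B$. A Lie derivative is $\nabla$-exact, so it contributes to neither $I$ nor $R$. By iterating, we may assume that $\omega$ is regular on $P\backslash Y$.

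Since $Y$ misses $\sigma$, it contains no torus orbit. So no component of $Y'$ is toric, and $\varpi$ has no pole along $Y'$. Consider the complex
$$\mathcal C=\big(\Omega^\bullet_{\overline X}(\log D)(-B)\otimes\QQ[s]_{(s)},\nabla\big)\ .$$
The residues of $\nabla$ vanish at $s=0$, so allowing poles of any order along $Y'$ does not change its hypercohomology. Hence $\omega$ has a class in $\mathbb H^m(\mathcal C)$. Wedge product with $\varpi$ kills forms of positive degree. Therefore $R$ is the image of this class under
\begin{equation}\label{proj}
\mathbb H^m(\mathcal C)\longrightarrow H^m(\overline X,\cO(-B))\otimes\QQ[s]_{(s)}\overset{\varpi}{\longrightarrow}\QQ[s]_{(s)}\ .
\end{equation}
The second map is an isomorphism by Serre duality, as $H^0(\overline X,\Omega^m(B))=\QQ\varpi$.

Fix $k\geq0$. Modulo $(s)^{k+1}$, the connection $\nabla$ is the pull-back $\mathcal L$ of the logarithm sheaf on $\mathbb G_m^r$, with $s_j$ of Hodge type $(-1,-1)$. This is a motivic sheaf, built from Kummer extensions. Let $j:X\to P\backslash Y$ be the inclusion, and let $M=H^m(P\backslash Y,j_!\mathcal L)$. The complex $\mathcal C/(s)^{k+1}$ computes $M_{dR}$ with its Hodge filtration, and the associated spectral sequence degenerates at $E_1$ \cite{Sa}. Writing $S_k$ for the homogeneous polynomials of degree $k$, we get $M_{dR}=F^{-k}$ and
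$$\gr_F^{-k}M_{dR}=H^m(\overline X,\cO(-B))\otimes S_k\ .$$
The constant subsheaf $S_k\subset\mathcal L$ gives a morphism
$$\iota:H^m(P,B)\otimes S_k\longrightarrow M\ ,$$
where $H^m(P,B)=H^m_c(\TT)=\QQ(0)$. It is an isomorphism on $\gr_F^{-k}$. So $[\omega]=\iota(x)+\omega'$ with $\omega'\in F^{1-k}$.

Normalise (\ref{proj}) so that it agrees with $\sigma$ on $H_c^m(\TT)$. Then $\iota(x)$ contributes the same element of $S_k$ to $I$ and to $R$. The map (\ref{proj}) is filtered, so $\omega'$ contributes nothing to $R$ in degree $k$. Its contributions to $I$ in degree $k$ are periods of $M(-k)$ with de Rham class in $F^1$. They lie in $\cN$. This proves $I\equiv R$, and the case $k=0$ proves (2).

For (1), put $\Delta=\sum o_i(\varpi)D_i$. Then $\omega$ and $\varpi$ are logarithmic top forms with values in the dual logarithmic connections $\cO(\Delta)$ and $\cO(-\Delta)$. The first has residue $\ell_i-o_i(\varpi)$ along $D_i$. The localisation formula \cite{MH} applies to such a pair when no residue is an integer. It gives their intersection number, up to a constant depending on $m$, as a sum over the zero-dimensional strata of $D$. The summand is the product of the iterated residues of the two forms, divided by the product of the residues of the connection. This is (\ref{localsum}). The constant is $1$, as one sees from a product of beta functions $B(s,1+s')\equiv1/s$.
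\end{proof}

\section{Reduction to parquet graphs}\label{sectparquet}

\subsection{The vanishing theorem}
Let $G$ be $2$-connected and logarithmic, and write $h=h_G$. Then $P_G$ converges for suitable $a$ \cite{Pa}. We apply \S\ref{sectint} with $P$ the blow-up of projective space along all coordinate subspaces, $Y$ the strict transform of $\Psi_G=0$, and $\omega=\omega_G$. For primitive $G$ we take instead the toric variety of \cite{BEK}, on which $\omega_G$ is regular away from $Y$.

Let $C=\{e_1,\ldots,e_h\}$ be the complement of a spanning tree. Diagonalise the quadratic form $\sum\alpha_ej_e^2$ on the space of cycles, by Gaussian elimination in the basis of fundamental cycles. The pivots $S_1,\ldots,S_h$ satisfy $\Psi_G=\prod S_i$. Moreover, $S_i-\alpha_{e_i}$ depends only on the tree and on $e_1,\ldots,e_{i-1}$. So the $S_i$, together with the $\alpha_e$ for $e\notin C$, are birational homogeneous coordinates. If $\varpi_C$ is the invariant form in these coordinates, then
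\begin{equation}\label{key}
\omega_G\cdot\varpi=\frac{\prod_{e\notin C}\alpha_e}{\prod_{e\in C}\alpha_e}\ \varpi_C^2\ .
\end{equation}

Let $v$ be a real valuation of the function field, and write $|\cdot|=e^{-v}$. The sizes of homogeneous coordinates are defined up to a common factor. Call $v$ \emph{generic} if it is monomial, with $\QQ$-independent weights, in local coordinates $z_1,\ldots,z_m$ on some model. Then every function has a leading monomial. It follows that $\varpi_C/\bigwedge\dlog z_i$ has size at most $1$, with equality exactly when $v$ is monomial with independent weights in the coordinates attached to $C$. In that case both sets of weights are bases of the value group, so the leading term is $\pm1$.

\begin{proof}[Proof of theorem \ref{thmvanish} and corollary \ref{corprim}]
Given $v$, let $t_1<\cdots<t_k$ be the values of $\log|\alpha_e|$, and let $\gamma_i=\{e:\log|\alpha_e|\leq t_i\}$. Choose $C$ meeting each $\gamma_i$ in $h_{\gamma_i}$ edges. The logarithm of the size of the fraction in (\ref{key}) is
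\begin{equation}\label{power}
-\sum_{i<k}(t_{i+1}-t_i)(N_{\gamma_i}-2h_{\gamma_i})\leq0\ .
\end{equation}
Take $v=\mathrm{ord}_{D_i}$. Since $\varpi_C$ has at most a simple pole along any divisor, the hypothesis of proposition \ref{propint}(1) holds.

Suppose that a point $p$ occurs in (\ref{localsum}), and take a generic monomial valuation at $p$. Since $\omega_G$ and $\varpi$ have no zeros on $X$, the ratio $\omega_G\varpi/(\bigwedge\dlog z_i)^2$ has size $1$. So equality holds in (\ref{power}), and $v$ is monomial with independent weights in the coordinates of $C$. The first condition says that every $\gamma_i$ is divergent. The second implies that the $h$ edges outside $C$ have distinct sizes, so $k\geq h$. Hence $G$ is parquet. For all other graphs the sum is empty, which proves the theorem.

A primitive graph with $h\geq2$ is $2$-connected and not parquet, so $[\omega_G]\in F^1$ by proposition \ref{propint}(2). Its motivic period is non-zero since $I_G>0$. Were it algebraic, $1$ would be a polynomial in it without constant term. This is impossible, because the motivic period $1$ does not lie in $F^1$.
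\end{proof}

\subsection{Chains}
A \emph{chain} in a given channel is a four-point skeleton formed from members $G_0,\ldots,G_k$, $k\geq1$, by joining $G_{i-1}$ to $G_i$ with two edges, called the $i^{\mathrm{th}}$ loop. No member may be reducible in the channel of the chain. Write $\tau_i=\tau_{G_i}$, and let $\ve_i$ be the sum of $\ve$ and the two $s_e$ of the $i^{\mathrm{th}}$ loop.

Divergent subgraphs of a parquet graph are parquet, as one sees by intersecting with the $\gamma_i$. Removing the last two edges shows that a parquet skeleton is a chain whose members are vertices or parquet skeletons. The converse is clear. By lemma \ref{lemchannel}(3), opening vertices does not affect whether a graph is parquet.

Consider real variables $x_i,y_i$ $(1\leq i\leq k)$ and $b_i$ $(1\leq i<k)$. Put
$$r_1=x_1\ ,\quad r_{i+1}=\max(x_{i+1},\,r_i+b_i-x_i+y_i)\ ,\quad b=\max_i\,(2r_i-x_i+y_i)\ .$$
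Define
\begin{equation}\label{Ck}
C_k=(-1)^k\int e^{\tau_0x_1+\tau_kx_k}\prod_{i=1}^ke^{\ve_ix_i+\lambda y_i}dx_i\,dy_i\prod_{i=1}^{k-1}\tau_ie^{\tau_ib_i}db_i\ ,
\end{equation}
where the domain is given by $b\leq0$ and
\begin{equation}\label{cone}
y_i\geq0\ ,\qquad b_i\leq\min(x_i,x_{i+1})\ ,\qquad 2b_i\leq x_i+x_{i+1}-y_i\ .
\end{equation}
The integral converges for $\lambda<0$ and $\ve_i,\tau_i>0$, and defines a rational function. For example, $C_1=1/(\tau_G(\lambda-\tau_G))$.

\begin{proposition}\label{propchain}
Put $\overline J=1$ for a vertex, and $\overline J_G=C_k\prod_i\overline J_{G_i}$ for a chain. If $G$ is parquet and $G^\sharp$ is $2$-connected, then $J_G\equiv\overline J_G$.
\end{proposition}
\begin{proof}
The graph $G^\sharp$ is a chain whose members are $G$ and a vertex. Each loop of each nested chain has two edges, with variables $\alpha,\alpha'$. Let $C$ consist of the edges $\alpha'$. Eliminate the members of a chain first, and then its own loops in order. The pivots do not depend on which edge of a loop is called $\alpha'$. Equation (\ref{key}) reads $\omega_{G^\sharp}\varpi=\prod(\alpha/\alpha')\,\varpi_C^2$.

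Let $v$ be a generic monomial valuation at one of the points of (\ref{localsum}). Naming the edges so that $|\alpha|\leq|\alpha'|$, we see that $|\alpha|=|\alpha'|$ in every loop and that $v$ is monomial in the coordinates $\alpha,S$. Conversely, a generic valuation with these two properties has log discrepancy zero for the normal crossing pair defined by $\omega_{G^\sharp}\varpi$. It is therefore monomial at one of those points \cite{JM}. Put
$$\log|\alpha|=x\ ,\qquad\log|S|=x-y\ .$$
We have $S=\alpha+\alpha'+\Sigma$, where $\Sigma$ depends on earlier coordinates. So the condition $|\alpha|=|\alpha'|$ means that $y>0$ and $|\Sigma|<|\alpha|$, and then $\alpha/\alpha'$ has leading term $-1$.

It remains to find the sizes $|\Sigma|$. For a four-point graph $\gamma$, eliminating the cycles from $\sum\alpha_ej_e^2$ leaves a quadratic form $E_\gamma$ in the currents of the legs. It is zero for a vertex. We claim that for a chain,
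$$E_\gamma=\beta\,j^2+(\hbox{terms with smaller coefficients})\ ,\qquad\log|\beta|=b\ ,$$
where $j$ is the total current along the chain.

Assume this for the members, with sizes $b_0,\ldots,b_k$ (put $b_i=-\infty$ for a vertex). Let the edges $\alpha_i,\alpha_i'$ carry the currents $j-j_i$ and $j_i$. Each member lies in another channel, so for $0<i<k$ its own total current is $\pm j_i\pm j_{i+1}$ plus a multiple of $j$. Hence the coefficient of $j_ij_{i+1}$ has size $e^{b_i}$. Eliminating $j_1,j_2,\ldots$ in turn gives
$$\log|\Sigma_i|=\max(b_{i-1},\ b_i,\ 2b_{i-1}-x_{i-1}+y_{i-1})\ ,$$
where the last term is absent for $i=1$. No cancellation occurs, here or below, since the competing sizes are distinct linear forms in independent weights. Our conditions are thus (\ref{cone}), together with $b_0\leq x_1$ and $b_k\leq x_k$.

When $j_i$ is eliminated, the coefficient of $j_ij$ has size $e^{r_i}$, by induction on $i$. The two other external currents enter only through $G_0$ and $G_k$, and their coefficients are strictly smaller. So the $i^{\mathrm{th}}$ step contributes a multiple of $j^2$ of size $e^{2r_i-x_i+y_i}>e^{x_i}$, plus smaller terms. This proves the claim.

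Each product in (\ref{localsum}) is the integral of the size of $f^s\omega/\bigwedge\dlog z_i$ over the cone of monomial valuations at $p$, regarded as a rational function. Such integrals are additive under subdivision. The passage to the coordinates $x,y$ is piecewise linear and unimodular. In these coordinates a loop with exponents $a,a'$ contributes the sign $-1$ and the factor
$$|\alpha|^{a+a'-1}|S|^{1-d/2}=e^{\ve_ix_i+\lambda y_i}\ .$$
Fix the scale by setting $x=0$ in the last loop of $G^\sharp$. This loop gives $1/\lambda$, which cancels $\Gamma(d/2)\equiv\lambda$ in (F1), and imposes $b\leq0$ on $G$. By homogeneity, the signed integral over a member $G_i$ with the condition $b_i\leq t$ is $\overline J_{G_i}e^{\tau_it}$. Integrating out the members gives (\ref{Ck}).
\end{proof}

Note that $\overline J_G$ does not depend on the routing of momenta, nor on the channels in which vertices are opened. A normalised rung has $\overline J=1$.

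\subsection{The conformal chain}
Put $z_0=\delta-\mu$ and $q_0=q(z_0)$. Set $Y_2(\mu)=1/(\mu(\lambda-\mu))$ and, for $k\geq3$,
\begin{equation}\label{Yk}
Y_k(\mu)=\Res_{z,w\in\{0,z_0\}}\frac{\mathcal H(z,w)\,dq(z)\,dq(w)}{(q(z)q(w))^{k-1}(q(z)-q_0)(q(w)-q_0)}\ ,
\end{equation}
where the residues at the four points are added.

\begin{proposition}\label{propconformal}
If $\tau_0=\mu$, $\tau_1=\cdots=\tau_k=\delta$ and all $\ve_i=-\delta$, then
$$C_k=(c\delta)^k\,\mu(\lambda-\mu)\,Y_{k+2}(\mu)\ .$$
\end{proposition}
\begin{proof}
We may take $\delta,\mu$ and $L=-\lambda$ positive and generic. Put $E=L+\delta=-c$. Describe the $i^{\mathrm{th}}$ loop by $\xi=(-r_i,r_i-x_i)$, and the next one by $\xi'$. Then $\xi_1\geq\xi_2\geq0$, and $b\leq0$ means $y_i\leq\xi_1-\xi_2$ for all $i$. Integration over $y=y_i$, $b_i$ and $x_{i+1}$ defines an operator $\cT$ on functions of $\xi$. It has two parts.

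If $r_{i+1}>x_{i+1}$, then $b_i-x_i=\xi_1-\xi_1'-y$, and (\ref{cone}) becomes
$$y\geq(\xi_1-\xi_1')_++(\xi_2'-\xi_2)_+\ .$$
Integrating over $y$ gives the kernel
\begin{equation}\label{bulk}
\frac\delta E\ e^{\delta(\xi_1-\xi_1')+E(\xi_2-\xi_2')}\det\big(e^{-E(\xi_i-\xi_j')_+}\big)_{i,j=1,2}\ d\xi_1'\,d\xi_2'\ .
\end{equation}
If $r_{i+1}=x_{i+1}$, then $\xi_2'=0$ and the kernel is
\begin{equation}\label{wall}
\Big(\int_0^{\xi_1-\xi_2}e^{-Ly-\delta(\xi_1'-\xi_1+y)_+}dy\Big)\,d\xi_1'\ .
\end{equation}
The operator $\cT$ preserves polynomial growth, so all integrals below converge. Put
$$f_{z,w}=e^{\delta\xi_1+E\xi_2}\big(e^{-z\xi_1-w\xi_2}-e^{-w\xi_1-z\xi_2}\big)\ ,\qquad h_z=\frac{f_{z,E}}{E-z}\ ,$$
and $\Lambda f=\int_0^\infty e^{-\mu\xi_1}f(\xi_1,0)\,d\xi_1$. The last loop gives $\int_0^{\xi_1-\xi_2}e^{-Ly}dy=h_\delta$. Therefore
$$(-1)^kC_k=\Lambda\cT^{k-1}h_\delta\ .$$

The kernel (\ref{bulk}) acts on $f_{z,w}$ through the exterior square of the operator
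$$e^{-z\xi}\longmapsto\frac{Ee^{-z\xi}}{z(E-z)}-\frac{e^{-E\xi}}{E-z}\ .$$
Adding the contribution of (\ref{wall}), we find
\begin{equation}\label{kernel}
\cT f_{z,w}=\frac{\delta E}{q(z)q(w)}f_{z,w}+\rho(z,w)-\rho(w,z)\ ,
\end{equation}
$$\rho(z,w)=\frac{h_\delta}{z-\delta}-\frac\delta z\Big(\frac1{E-w}+\frac1{z-\delta}\Big)h_z\ .$$
Let $F_k(z,w)=\Lambda\cT^kf_{z,w}$, so that $F_0=(z-z_0)^{-1}-(w-z_0)^{-1}$. By (\ref{kernel}), $F_k$ is rational, and its poles have $z$ or $w$ in $\{0,z_0,\delta,E\}$. It is bounded for $z,w\geq\delta$, $z+w\geq\delta+E$, because $f_{z,w}$ is. So only $0$ and $z_0$ occur, and $F_k$ is bounded at infinity. Write $\Res$ for the sum of residues at these two points, and expand at $w=\infty$:
$$F_k=F^{(0)}(z)+F^{(1)}(z)/w+\cdots\ ,\qquad F^{(1)}=\Res_wF_k\ .$$
Letting $w$ and then $z$ tend to infinity in (\ref{kernel}) gives $(-1)^kC_k=\Res F^{(0)}$.

Let $N=(z+w-\delta)(E-z)(E-w)$, and let $\mathrm{Alt}$ denote the alternating sum over the two involutions $z\mapsto E-z$ and $w\mapsto E-w$. The coefficient of $h_z$ in $N\rho(z,w)$ is invariant under the second involution. Also $\mathrm{Alt}(N/(z-\delta))=(E-2z)(E-2w)$ is symmetric. So the terms $\rho$ cancel from (\ref{kernel}), and
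\begin{equation}\label{orbit}
\mathrm{Alt}(NF_k)=\Big(\frac{\delta E}{q(z)q(w)}\Big)^kO\ ,
\end{equation}
$$O=\mathrm{Alt}(NF_0)=\mu(\lambda-\mu)\,\frac{q'(z)q'(w)(q(z)-q(w))}{(q(z)-q_0)(q(w)-q_0)}\ .$$
Compare the coefficients of $w$ at infinity in (\ref{orbit}), for $k\geq1$. We find that $(E-z)\big((\delta-z)F^{(0)}-F^{(1)}\big)$ is invariant under $z\mapsto E-z$. It therefore has no poles, and so
$$(-1)^kC_k=\Res_z\Res_w\frac{F_k}{\delta-z}=\Res_z\Res_w\Big(\frac{\delta E}{q(z)q(w)}\Big)^k\frac{O}{N(\delta-z)}\ .$$
The second equality holds because each of the other three terms of $\mathrm{Alt}(NF_k)$ is regular in one of the variables at $0$ and $z_0$. Finally,
$$\frac{q(z)q(w)}{N(\delta-z)}=\frac z{z+w-\delta}+\frac z{\delta-z}\ .$$
The second summand leads to the sum of all residues of a form in the variable $q(w)$ which is regular at infinity. It contributes zero. In the first we may replace $z$ by $(z-w)/2$, since $O$ is antisymmetric. As $q(z)-q(w)=(z-w)(z+w+c)$, this gives (\ref{Yk}).
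\end{proof}

\begin{corollary}\label{corY}
Let $Y(\mu,\kappa)=\sum_{k\geq2}Y_k(\mu)\kappa^{k-2}$.
\begin{enumerate}
\item $\kappa Y(\delta,\kappa)=\Theta(\kappa)$, and $\kappa^2\,\partial_\mu Y(\delta,\kappa)=2\int_0^\kappa\partial_\delta\Theta$.
\item The coefficients in $\kappa$ of $\mu Y-\mu(\delta-2\mu)q'(\mu)/(Q(\mu)-\kappa)$ are regular at $\mu=0$.
\item $\Theta(Q(\mu))=\mu(1+\cdots)$ is a convergent power series in $\mu,\delta,\ve$ with rational coefficients.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Clearly $Y_k(\delta)=\Theta_k$. In the variables $z+c/2$ and $w+c/2$, the form $\mathcal H\,dq\,dq$ depends only on $\lambda$. Each of the $k$ factors in the denominator of (\ref{Yk}) is the same function of these variables and of one parameter. This parameter is $c/2$ for $k-1$ of them, and $c/2+\delta-\mu$ for the last. Hence $\partial_\mu Y_k(\delta)=\frac2k\partial_\delta\Theta_k$. For $k=2$ this is immediate.

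(2) In (\ref{Yk}) the residue at $(z_0,z_0)$ vanishes, and the one at $(0,0)$ is regular at $\mu=0$. The other two add up to
$$\Res_{w=0}\frac{(z_0-w)\,dq(w)}{(\mu-w)(q_0q(w))^{k-1}}\ .$$
Adding the residue at $w=\mu$, which is $-(\delta-2\mu)q'(\mu)Q(\mu)^{1-k}$, gives a contour integral regular at $\mu=0$. For $k=2$ both terms have simple poles, which the factor $\mu$ removes.

(3) Let $\Theta_k^*$ be the normalised integral of the form in (\ref{Theta}) over $|z|=\frac14$, $|w|=\frac1{16}$. It is holomorphic near $\delta=\ve=0$, and grows at most exponentially in $k$. It differs from $\Theta_k$ by the residue at $z=\delta-w$. Since $\Theta_1=0$ and $Q'(\mu)=(\delta-2\mu)(c\lambda+2\mu(\delta-\mu))$, summing over $k$ gives
$$\Theta(Q(\mu))=\sum_{k\geq1}\Theta_k^*\,Q(\mu)^{k-1}-\frac{\lambda(\delta-2\mu)\,q'(\mu)\,q'(\delta-\mu)}{2\big(c\lambda+2\mu(\delta-\mu)\big)}\ .$$
This vanishes at $\mu=0$, and its derivative in $\mu$ at the origin is $1$.
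\end{proof}

\section{On the critical exponents}\label{sectexp}

\subsection{Elimination of the bare coupling}
Let $\bS=\frac12(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. A vertex has weight $2g\bS$, the sign of the interaction being included in $g$. As before, $t=-\log p^2$. Give the edges of a skeleton the propagator $Z(t)/p^2$. Open all its vertices, averaging over the allowed channels, and give the rungs the value $g(t)$. For $Z=e^{st}$ and $g=e^{\tau t}$ these are the integrals of \S\ref{sectfacts}, and we extend multilinearly to sums of exponentials.

In this way a sum over skeletons defines a \emph{functional} of $g$ and $Z$. It is given, for each number of vertices, by a symmetric meromorphic function of the exponents $\tau_v,s_e$ and of $\ve$. We call it \emph{holomorphic} if these functions are holomorphic at the origin. We need three functionals.

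\begin{itemize}
\item $V=g+\cdots$, where $2V\bS$ is the sum of the integrals (F1) over all four-point skeletons, averaged over the allowed routings.
\item $M=m+\cdots$, the same sum for graphs with two legs and an insertion of $\phi^2$. The insertion is treated as a vertex of weight $m(t)$ which carries the other two legs.
\item $\Pi$, where $(x^2)^{-d/2-1}\Pi(\log x^2)$ is the sum over two-point skeletons in position space, modified as follows. Let the legs be attached at the vertices $0$ and $1$, with $x=x_0-x_1$, and let $0'$ and $1'$ be the other ends of their rungs. Multiply the integrand by
\begin{equation}\label{chi}
\chi(x_{1'})-\chi(x_{0'})\ ,\qquad\chi(y)=\frac{(y-x_0)^2}{(y-x_0)^2+(y-x_1)^2}\ .
\end{equation}
\end{itemize}
For constant $g$ the rungs are delta functions and (\ref{chi}) equals $1$. Then $\Pi$ gives the self-energy.

\begin{lemma}\label{lemlocal}
There are holomorphic functionals such that
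$$g'=\Phi[V,Z]\ ,\qquad m'=\Phi^M[M,V,Z]\ ,\qquad\Pi=\Phi^\Pi[V,Z]\ ,$$
with $\Phi^M$ linear in $M$. Also, $V$ and $M$ are holomorphic functionals of $\Gamma_4,\Gamma_{\phi^2}$ and $Z$.
\end{lemma}
\begin{proof}
Label the vertices and edges. Each set of $k\geq2$ vertices and $2k-2$ edges defines a hyperplane $\sum\tau_v+\sum s_e+(k-1)\ve=0$. Let $X$ be the sum of the residues $X_\gamma$ over all opened four-point skeletons on this set. It is a multiple of $\bS$, or of the insertion if the set contains it, since $X_\gamma$ does not depend on the labelling of the legs. Call a functional \emph{local} if it has only simple poles, along these hyperplanes, and if each residue is $X$ times the value obtained by replacing the set with one vertex of exponent $0$.

The functionals $g'$ and $m'$ are local, because they have no poles and vanish on constants. So are $V,M,\Gamma_4,\Gamma_{\phi^2}$ and $\Pi$, by (F2). Indeed, lemma \ref{lemchannel}(3) shows that an opened graph has three kinds of connected divergent subgraphs. The poles of the rungs have been divided out. In $\Pi$ there are the complements of the vertex $0$ and of the vertex $1$, but (\ref{chi}) vanishes when either shrinks. The rest come from divergent subgraphs of the unopened graph. For these, the channels in the subgraph and in the quotient are correctly averaged, by lemma \ref{lemchannel}(2). When the completion of the quotient has two vertices, this follows instead from the symmetry in its three internal edges.

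A holomorphic functional of local functionals is local, by the chain rule. Here we use that the factors depend on disjoint sets of exponents, so that at most one has a pole along a given hyperplane.

Now let $F$ be local. Since $V=g+\cdots$ and $M=m+\cdots$, we can write $F$ as a functional of $V,M,Z$. Suppose that its terms of degree less than $k$ are holomorphic. After subtracting them, we are left with a local functional which starts in degree $k$. The residues of its first term are given by terms of lower degree, so they vanish. The first assertion follows by induction. The second is proved in the same way, with $\Gamma_4,\Gamma_{\phi^2}$ in place of $V,M$.
\end{proof}

Substitute $Z=e^{-\theta t}$, $V=ue^{\delta t}$ and $M=e^{\mu t}$, with $\delta=2\theta-\ve$. Then
$$\Phi=F(u)e^{\delta t}\ ,\qquad\Phi^M=F^M(\mu,u)e^{\mu t}\ ,\qquad Z\Phi^\Pi=F^\Pi(u)\ ,$$
where $F,F^M,F^\Pi$ are formal power series in $u,\theta,\ve$ and $\mu$. The one-loop graphs give
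\begin{equation}\label{linear}
F/u=\delta-\tfrac{n+8}2u+\cdots\ ,\quad F^M=\mu-\tfrac{n+2}2u+\cdots\ ,\quad F^\Pi=O(u^2)\ .
\end{equation}

\begin{proposition}\label{propfixed}
Let $\theta=\eta/2$ and $\mu=(\eta+\nu^{-1})/2-1$. There is a non-zero $u\in\ve\RR[[\ve]]$ such that
$$F(u)=0\ ,\qquad F^M(\mu,u)=0\ ,\qquad F^\Pi(u)=-A(\theta-1)\ .$$
\end{proposition}
\begin{proof}
In the physical theory $g$ and $m$ are constant, so $\Phi=\Phi^M=0$. The self-energy is $p^2(1-Z^{-1})$. Its Fourier transform gives $\Pi=-A(\partial_t-1)Z^{-1}$, because $A(-1)=0$.

Put $u(t)=e^{\ve t}Z^2V$. By (F3) and lemma \ref{lemlocal}, the series $u$, $Z'/Z$ and $M'/M$ lie in the maximal ideal of $\RR[[g_R,\ve]]$, and $M/\Gamma_{\phi^2}$ is a unit. By holomorphy, each of
$$e^{\ve t}Z^2\Phi\ ,\qquad M^{-1}\Phi^M\ ,\qquad Z\Phi^\Pi\ ,\qquad ZA(\partial_t-1)Z^{-1}$$
is a formal power series in $\ve$, in those three series, and in their derivatives. The derivatives are multiples of $\beta$, so they vanish at $g_*$. Setting them to zero is the same as substituting exponentials. Finally $u(g_*)\neq0$, since $u$ is $g_R$ times a unit.
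\end{proof}

\subsection{The conformal specialisation}
To compute $F,F^M,F^\Pi$, take
$$Z=e^{-\theta t}\ ,\qquad g=\widehat g\,e^{\delta t}\ ,\qquad m=e^{\mu t}\ ,$$
and expand in $\widehat g$. Every opened four-point skeleton now has $\tau_G=\delta$. So $V=ue^{\delta t}$ with $u=\widehat g+\cdots$, and lemma \ref{lemlocal} gives
\begin{equation}\label{special}
F(u)=\delta\widehat g\ ,\qquad F^M(\mu,u)=\mu\,e^{\mu t}/M\ ,\qquad F^\Pi(u)=Z\Pi\ .
\end{equation}
By theorem \ref{thmvanish}, the coefficients of $V$ and $M$ lie in $\cR[[\theta,\ve,\mu]][\delta^{-1},\mu^{-1}]$. So the power series $F$ and $F^M$ have coefficients in $\cR$. We compute modulo $\cN$, where only parquet graphs remain and $J_G$ is replaced by $\overline J_G$.

Let $2U$ be the part of $2u\bS$ which is irreducible in a given channel. It is an operator on symmetric $n\times n$ matrices. Denote its eigenvalues on the identity and on traceless matrices by $\kappa_1/c\delta$ and $\kappa_2/c\delta$. The eigenvalues of $\bS$ are $m_1=(n+2)/2$ and $m_2=1$. If an operator has eigenvalues $U_1,U_2$, the sum of its copies in the three channels is $\frac2n(U_1+(n-1)U_2)\bS$.

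Define $V_\mu$ in the same way as $u$, but give the vertex at the first leg the weight $e^{\mu t}$ in place of $g$. (An $O(n)$-invariant tensor symmetric in three of its four indices is a multiple of $\bS$.) A chain with $k$ loops has a symmetry factor $2^{-k}$, which cancels the factors $2$ of $k$ of its members. So propositions \ref{propchain} and \ref{propconformal} show that the part of $V_\mu\bS$ which is irreducible in a given channel has eigenvalues
\begin{equation}\label{BS}
\frac{m_iV_\mu}{\mu(\lambda-\mu)\,Y(\mu,\kappa_i)}\qquad(i=1,2)\ .
\end{equation}
A single vertex is irreducible in three channels, and a parquet graph in exactly two. Hence the three irreducible parts add up to $(2V_\mu+1)\bS$. That is,
\begin{equation}\label{Kmu}
V_\mu\equiv\frac{\mu(\lambda-\mu)}{K_\mu}\ ,\qquad K_\mu=\frac2n\Big(\frac{m_1}{Y(\mu,\kappa_1)}+\frac{n-1}{Y(\mu,\kappa_2)}\Big)-2\mu(\lambda-\mu)\ .
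\end{equation}

\begin{proposition}\label{propF}
We have $cF\equiv K$ and $F^M(\mu(m_1u),u)\equiv0$.
\end{proposition}
\begin{proof}
Put $\mu=\delta$, so that $u=\widehat gV_\delta$. By (\ref{BS}) and corollary \ref{corY}(1), $\Theta(\kappa_i)=m_iu$. Thus $\kappa_i=\kappa(m_iu)$ and $K_\delta=K(u)/u$. Now (\ref{Kmu}) gives $c\delta\widehat g\equiv K(u)$, which is the first assertion.

Apart from the bare insertion, the graphs of $M$ are chains whose first member is the insertion. So $Me^{-\mu t}\equiv\mu(\lambda-\mu)Y(\mu,\kappa_1)$. By corollary \ref{corY}(2), the product of this with $Q(\mu)-\kappa_1$ is a power series in $\mu$ and $u$, for generic $\delta$ and $\ve$. It does not vanish at $\mu=\mu(m_1u)$. By (\ref{special}), multiplying it by $F^M$ gives $\mu(Q(\mu)-\kappa_1)$, which does vanish there.
\end{proof}

\subsection{The self-energy}
Two-point skeletons are quadratically divergent, so theorem \ref{thmvanish} does not apply to them directly. In the present specialisation, an inversion turns them into logarithmic graphs.

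\begin{proposition}\label{propPi}
We have $\lambda F^\Pi(u)\equiv(n+2)\int_0^u\partial_\delta K$.
\end{proposition}
\begin{proof}
In position space an edge is a multiple of $(x^2)^{-\Delta}$ and a rung is a multiple of $(x^2)^{2\Delta-d}$, where $\Delta=\lambda+\theta$. The weights at each integrated vertex add up to $d$. So we can send $x_0$ to $0$ and $x_1$ to infinity by an inversion, as in \cite{VPH}.

To justify this, first take $d$ real and large and $\delta>0$ small. By lemma \ref{lemchannel}(3), every cut with at least two vertices on each side has weight greater than $d$. With the factor (\ref{chi}), the integral therefore converges absolutely, and the inversion is a change of variables in the Gram matrix of the positions. The identity obtained below extends to all $d,\delta$ by analytic continuation.

After the inversion $\chi(y)=y^2/(1+y^2)$, and the rest of the integrand is invariant under dilatations. Since
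$$\int_0^\infty\Big(\frac{\varrho}{1+\varrho}-\frac{\varrho\,x_{0'}^2}{1+\varrho\,x_{0'}^2}\Big)\frac{d\varrho}\varrho=-\log x_{0'}^2\ ,$$
we may fix $x_{1'}$ on the unit sphere and replace (\ref{chi}) by $-\log(x_{0'}^2)/\Gamma(d/2)$. The logarithm is the derivative of $(x_{0'}^2)^{\mu-\delta}$ at $\mu=\delta$. This factor changes the exponent of the rung $00'$ to $\mu$, and its coefficient to $\widehat gA(\delta)/A(\mu)$. The rung and the edge which end at the vertex $1$ leave the constants $\widehat gA(\delta)$ and $A(1-\theta)$.

Let $\gamma$ be the opened four-point skeleton obtained by deleting $1$ and $1'$. The remaining graph is a chain with members $1'$ and $\gamma$, since the rung $11'$ is in a non-critical channel. It is evaluated as a two-point function between $1'$ and $0$, and its exponent is $\mu-\delta$. In momentum space it is congruent to $C_1\overline J_\gamma$ if $\gamma$ is parquet, and to zero otherwise. The Fourier transform multiplies this by $A(\mu-\delta)\equiv C_1^{-1}$.

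The sum over $\gamma$ gives $2V_\mu\bS$. Its contraction with $2\bS$ along three legs, with symmetry factor $\frac16$, is $\frac{n+2}2V_\mu$. Since $\widehat gA(\delta)\equiv K(u)$ and $K_\delta=K(u)/u$, equation (\ref{Kmu}) yields
$$\lambda F^\Pi\equiv-\frac{n+2}2\,K(u)^2\,\partial_\mu K_\mu^{-1}\Big|_{\mu=\delta}=\frac{n+2}2\,u^2\,\partial_\mu K_\mu\Big|_{\mu=\delta}\ .$$
Finally, corollary \ref{corY}(1) and $\Theta(\kappa_i)=m_iu$ give
$$m_iu^2\,\partial_\mu Y(\mu,\kappa_i)^{-1}\Big|_{\mu=\delta}=-\frac2{m_i}\int_0^{\kappa_i}\partial_\delta\Theta=2\int_0^u\partial_\delta\kappa(m_iu')\,du'\ .$$
The term $-2\mu(\lambda-\mu)$ of $K_\mu$ is related in the same way to the term $-2c\delta u$ of $K$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmmain}]
Divide the first equation of proposition \ref{propfixed} by $u$. The three equations have coefficients in $\cR$. By (\ref{linear}) and $-A(\theta-1)=2\theta+\cdots$, their Jacobian matrix in $(u,\mu,\theta)$ at the origin is rational and invertible. So they have a unique solution without constant term, and it lies in $\cR[[\ve]]$. Reduce it modulo $\cN$. We have
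$$-A(\theta-1)=-\frac{\Gamma(\lambda+2-\theta)}{\Gamma(\theta-1)}\equiv\theta(1-\theta)(\lambda-\theta)(\lambda+1-\theta)\ .$$
By propositions \ref{propF} and \ref{propPi}, the reduction satisfies (\ref{maineq}), and $\mu\equiv\mu(m_1u)$.

Since $K/u=\delta-\frac{n+8}2u+\cdots$, the system (\ref{maineq}) also has an invertible Jacobian after this division. It is analytic by corollary \ref{corY}(3). Its solution is therefore unique and convergent. The formulae for the exponents follow from $\eta=2\theta$ and $\nu^{-1}=2-\eta+2\mu$.
\end{proof}

\end{document}
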